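\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Inflexible List Assignments for Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is flexibly $k$-choosable if there is $\varepsilon>0$
such that, whenever the vertices of a graph in the class have lists of
size $k$ and some of them request a color from their lists, a proper list
coloring satisfies an $\varepsilon$-fraction of the requests. We prove
that, for every $d\ge2$, the $d$-degenerate graphs are not flexibly
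$(d+1)$-choosable. This answers a question of Dvo\v{r}\'ak, Norin, and
Postle in the negative and shows that their bound $d+2$ is best possible.
The counterexamples can be taken bipartite, of arbitrarily large girth,
and of bounded maximum degree and treewidth.

For $d=2$ we also give explicit planar counterexamples of treewidth
three whose lists use four colors in total. Neither of these two numbers
can be reduced. In the other direction, a single request can always be
satisfied when $d+1$ is a prime power.
\end{abstract}

\section{Introduction}

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that
each has at most $d$ earlier neighbors. The greedy algorithm colors such
a graph from any lists of size $d+1$. Dvo\v{r}\'ak, Norin, and
Postle~\cite{DNP} asked whether these lists also leave room to respect a
fixed proportion of any given color preferences. Let $L$ be a list
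assignment for a graph $G$. A \emph{request} is a function $r$, defined
on a nonempty set $R\subseteq V(G)$, with $r(v)\in L(v)$ for all
$v\in R$. A coloring $\varphi$ \emph{satisfies} $r$ at $v$ if
$\varphi(v)=r(v)$. The pair $(G,L)$ is \emph{$\varepsilon$-flexible} if
every request is satisfied at $\varepsilon|R|$ or more vertices by some
$L$-coloring. A class of graphs is \emph{flexibly $k$-choosable} if there
is $\varepsilon>0$ such that $(G,L)$ is $\varepsilon$-flexible for every
$G$ in the class and every assignment $L$ of lists of size $k$. The
question in~\cite{DNP} is whether the $d$-degenerate graphs are flexibly
$(d+1)$-choosable, either in this sense or in a stronger one that allows
weighted requests.

Dvo\v{r}\'ak, Norin, and Postle proved that lists of size $d+2$ suffice,
and Kaul, Mathew, Mudrock, and Pelsmajer~\cite{KMMP} improved the
constant for these lists to $\varepsilon=2^{-(d+1)}$. Lists of size $d+1$
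are known to suffice for several subclasses. These include the graphs of
treewidth at most two, by Bradshaw, Masa\v{r}\'ik, and Stacho~\cite{BMS};
the graphs of maximum average degree less than three, by Bi and
Bradshaw~\cite{BB}; and the graphs of pathwidth at most $d$, by Cambie
and Cames van Batenburg~\cite{CC}. The closest negative result known to
us is due to Cambie, Cames van Batenburg, Davies, and Kang~\cite{CCDK}.
They found $d$-degenerate graphs with lists of size $d+1$ for which no
random list coloring is uniform on every list. This excludes the value
$\varepsilon=1/(d+1)$ in the weighted problem. Our main result excludes
every $\varepsilon>0$, already in the unweighted problem.

\begin{theorem}\label{thm:main}
For every $d\ge2$, the class of $d$-degenerate graphs is not flexibly
$(d+1)$-choosable. More precisely, for all integers $d\ge2$ and $g\ge4$
there are constants $\Delta$ and $c>0$ with the following property. For
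infinitely many $n$, there are an $n$-vertex graph $G$, an assignment $L$
of lists of size $d+1$, and a request $r$ with domain $R$ such that
\begin{enumerate}
\item $G$ is bipartite and $d$-degenerate, its girth is greater than $g$,
and its maximum degree and treewidth are at most $\Delta$;
\item every $L$-coloring of $G$ satisfies $r$ at no more than $n^{-c}|R|$
vertices.
\end{enumerate}
\end{theorem}

The proof adapts the method by which Lei, Wang, Xu, and Yang~\cite{LWXY}
showed that digraphs with height functions are not avoidable. They encode
the choices made by a subdigraph as a \emph{profile}, use the pigeonhole
principle to find vertices on which several profiles agree, and handle
all profiles at once by a recursive tree whose branches are indexed by
profiles. Our profiles record the choices made by a list coloring. We
show that each profile agrees with a fixed reference coloring on some $d$
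vertices, up to a permutation of their colors, and this forces the color
of a common neighbor. At each node of a recursive tree, the branch
indexed by the actual profile is then forced to follow the reference
coloring, which satisfies none of the requests at the leaves.

For $d=2$ the same mechanism can be realized with four new vertices at
each node of the tree. The resulting proof is short and does not depend
on that of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:planar}
For every positive integer $m$, there are a $2$-degenerate planar graph
of treewidth at most three, an assignment $L$ of $3$-element subsets of
$\{1,2,3,4\}$ to its vertices, and a request on $25^m$ vertices that every
$L$-coloring satisfies at no more than $24^m$ vertices.
\end{theorem}

The bound on the treewidth is best possible by~\cite{BMS}. So is the
total number of colors: if all lists equal $\{1,2,3\}$, then one of the
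three cyclic shifts of any proper coloring satisfies a third of the
requests. These graphs contain triangles, so they do not bear on the
question in~\cite{DNP} about planar graphs of girth five. We also do not
decide whether graphs of treewidth $d\ge3$ are flexibly
$(d+1)$-choosable.

A forest with lists of size two has two list colorings that differ at
every vertex, as one sees by adding leaves one at a time. One of them
satisfies half of any request. Together with the theorem of~\cite{DNP}
for lists of size $d+2$, this observation and Theorem~\ref{thm:main}
settle the question for every degeneracy and every list size that
guarantees a coloring.

\begin{corollary}\label{cor:classification}
Let $d\ge0$ and $k\ge d+1$. The class of $d$-degenerate graphs is
flexibly $k$-choosable if and only if $d\le1$ or $k\ge d+2$.
\end{corollary}

Table~\ref{tab:flex} places the two constructions next to the
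corresponding positive results.

\begin{table}[htbp]
\centering
\begin{tabular}{lccl}
\hline
Class & List size & Flexible & Reference\\
\hline
$d$-degenerate & $d+2$ & Yes & \cite{DNP}\\
$d$-degenerate, bipartite, girth $>g$ $(d\ge2)$ & $d+1$ & No
  & Theorem~\ref{thm:main}\\
Treewidth at most $2$ & $3$ & Yes & \cite{BMS}\\
$2$-degenerate, planar, treewidth at most $3$ & $3$ & No
  & Theorem~\ref{thm:planar}\\
\hline
\end{tabular}
\caption{Flexible choosability of classes of degenerate graphs.}
\label{tab:flex}
\end{table}

The trees in~\cite{LWXY} eliminate every profile, whereas ours leave a
small proportion of the requests satisfiable. For many values of $d$ this
difference is necessary.

\begin{theorem}\label{thm:single}
Let $d+1$ be a prime power, let $G$ be $d$-degenerate, and let $L$ assign
lists of size $d+1$. For every vertex $v$ and every $a\in L(v)$, some
$L$-coloring of $G$ gives $v$ the color $a$.
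\end{theorem}

When $d+1$ is prime, this is a theorem of Dvo\v{r}\'ak, Norin, and
Postle~\cite{DNP}, and our proof is a variant of their polynomial
argument. Thus, when $d+1\ge3$ is a prime power, the largest
$\varepsilon$ valid for all $d$-degenerate graphs on at most $n$ vertices
is at least $1/n$, while Theorem~\ref{thm:main} bounds it by $n^{-c}$ for
infinitely many $n$.

The terminology for our constructions is set up in
Section~\ref{sec:preliminaries}. Section~\ref{sec:main} contains the
proof of Theorem~\ref{thm:main}, and Section~\ref{sec:planar} that of
Theorem~\ref{thm:planar}. Theorem~\ref{thm:single} is proved in
Appendix~\ref{app:single}.

\section{Notation and preliminaries}\label{sec:preliminaries}

All graphs are finite and simple. An \emph{$L$-coloring} is a proper
coloring $\varphi$ with $\varphi(v)\in L(v)$ for every vertex $v$. For a
function $f$ and a set $X$, we write $f(X)=\{f(x):x\in X\}$. The
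\emph{incidence graph} of a hypergraph is the bipartite graph that joins
each hyperedge to the vertices it contains.

\subsection{Networks and locked vertices}

Fix $d\ge2$ and a finite set $\Gamma$ of colors. A \emph{network} is a
graph with a linear order on its vertices, a set of vertices called
\emph{inputs}, and a \emph{target} $\alpha(v)\in\Gamma$ for each vertex
$v$, subject to two conditions. An input has no earlier neighbor. Every
other vertex $v$ has a set $P(v)$ of exactly $d$ earlier neighbors, its
\emph{predecessors}, and the $d+1$ vertices of $P(v)\cup\{v\}$ have
distinct targets. In particular, every network is $d$-degenerate.

The list of a non-input vertex $v$ is always
\begin{equation}\label{eq:list}
L(v)=\alpha(P(v))\cup\{\alpha(v)\},
\end{equation}
which has size $d+1$. A \emph{coloring} of a network is a proper coloring
$\varphi$ with $\varphi(v)\in L(v)$ for every non-input vertex $v$. It
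\emph{locks} a vertex $v$ if $\varphi(v)=\alpha(v)$, and it locks a set
if it locks every vertex of that set.

\begin{lemma}\label{lem:lock}
Let $\varphi$ be a coloring of a network. If a non-input vertex $v$
satisfies $\varphi(P(v))=\alpha(P(v))$, then $v$ is locked. If all inputs
are locked, then all vertices are locked.
\end{lemma}

\begin{proof}
If $\varphi(P(v))=\alpha(P(v))$, then by~\eqref{eq:list} the only color
of $L(v)$ not used on $P(v)$ is $\alpha(v)$. The second assertion follows
by induction along the order.
\end{proof}

The first hypothesis is an equality of sets. It can hold even when no
predecessor of $v$ is locked, and both constructions rely on this.

\subsection{Modules and large girth}

Fix an even integer $g\ge4$. A \emph{module} is a network with a
specified set of non-input vertices, called \emph{outputs}, such that
\begin{enumerate}
\item[(M1)] the graph is bipartite, with all inputs and outputs on the
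same side;
\item[(M2)] every cycle has length greater than $g$;
\item[(M3)] every path between two distinct outputs has length greater
than $g$.
\end{enumerate}
These conditions are preserved if the set of outputs is made smaller.

Let $F$ and $F'$ be disjoint modules. To \emph{glue} $F'$ onto $F$,
identify the inputs of $F'$ with distinct outputs of $F$ having the same
targets, and place the other vertices of $F'$ after those of $F$. The
result is a network with the same inputs as $F$, in which all
predecessors and lists are unchanged. Its outputs are the outputs of $F'$
and the unused outputs of $F$.

\begin{lemma}\label{lem:glue}
Gluing one module onto another gives a module.
\end{lemma}

\begin{proof}
Condition (M1) is clear. A cycle with edges in both $F$ and $F'$ contains
a path in $F$ between two distinct identified vertices. These are outputs
of $F$, so the cycle has length greater than $g$. This gives (M2).

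Consider a path between two distinct outputs of the new network. If all
its edges lie in $F'$, then its ends are outputs of $F'$. Otherwise, take
a maximal nontrivial subpath with all its edges in $F$. Each end of this
subpath is an identified vertex or an end of the whole path, and in both
cases it is an output of $F$. Hence (M3) follows from (M3) for $F'$ or
for $F$.
\end{proof}

The only external result needed for Theorem~\ref{thm:main} is the
following.

\begin{theorem}[Erd\H{o}s and Hajnal~\cite{EH}]\label{thm:EH}
For all integers $u\ge2$ and $k,g\ge1$, there is a finite $u$-uniform
hypergraph whose incidence graph has no cycle of length at most $g$ and
in which every $k$-coloring of the vertices has a monochromatic
hyperedge.
\end{theorem}

Using such a hypergraph in place of the pigeonhole principle, so as to
keep the girth large, is a standard device; see, for
example,~\cite{NR}.

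\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By increasing $g$, we may assume that it is even. Put
\[
\Gamma=\{1,\ldots,d^2+1\},\qquad S_0=\{1,\ldots,d\},\qquad
D=4d^g,\qquad N=2D^{g+1}.
\]
A \emph{port} is a set of $dN$ vertices containing exactly $N$ vertices
with each target in $S_0$. The theorem will follow by iterating the next
lemma.

\begin{lemma}\label{lem:splitter}
There are an integer $C\ge2$ and a module whose inputs form a port and
whose outputs are partitioned into $C$ ports, such that every coloring of
the module locks at least one of these $C$ ports.
\end{lemma}

The lemma makes no assumption on the colors of the inputs.

\subsection{Types and profiles}

A \emph{type} is a pair $(a,B)$, where $a\in\Gamma$ and $B$ is a
$d$-element subset of $\Gamma\setminus\{a\}$. We call $a$ its target. The
type of a non-input vertex $v$ is $(\alpha(v),\alpha(P(v)))$. A
\emph{profile} is a function $\pi$ on the set of types with
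\[
\pi(a,B)\in B\cup\{a\}\qquad\text{for every type }(a,B).
\]
Let $\Omega$ be the finite set of all profiles. A \emph{kit} is a set of
non-input vertices containing exactly one vertex of each type.
By~\eqref{eq:list}, a coloring induces a profile on every kit.

\begin{claim}\label{clm:profile}
For every $\pi\in\Omega$, there are types $t_1,\ldots,t_d$ with distinct
targets $a_1,\ldots,a_d$ such that
\[
\{\pi(t_1),\ldots,\pi(t_d)\}=\{a_1,\ldots,a_d\}.
\]
\end{claim}

\begin{proof}
For $a,b\in\Gamma$, write $a\to b$ if $\pi(a,B)=b$ for some type $(a,B)$.
If at least $d$ colors $a$ satisfy $a\to a$, take $d$ of them, together
with types that witness these relations.

Otherwise, the set $X$ of colors $a$ with $a\not\to a$ satisfies
\[
|X|\ge d^2+1-(d-1)=d(d-1)+2.
\]
For each $a\in X$, at most $d-1$ colors $b\ne a$ satisfy $a\not\to b$.
Indeed, if $B$ consisted of $d$ such colors, then $\pi(a,B)$ could take
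no value in $B\cup\{a\}$. Choose a sequence $(a_1,\ldots,a_d)$ of
distinct elements of $X$ uniformly at random, and put $a_{d+1}=a_1$.
Since $d\ge2$, for each $i$ the color $a_{i+1}$ is uniform on
$X\setminus\{a_i\}$ given $a_i$. Therefore
\[
\Pr(a_i\not\to a_{i+1})\le\frac{d-1}{|X|-1}<\frac1d .
\]
By the union bound, some sequence has $a_i\to a_{i+1}$ for all
$1\le i\le d$. Let $t_i$ be a type with target $a_i$ and
$\pi(t_i)=a_{i+1}$.
\end{proof}

For each $\pi\in\Omega$, fix such types. Let $S_\pi$ be the set of their
targets, and for $a\in S_\pi$ let $t_\pi(a)$ be the chosen type with
target $a$. Thus
\begin{equation}\label{eq:profile}
\{\pi(t_\pi(a)):a\in S_\pi\}=S_\pi .
\end{equation}

\subsection{Copying a port}

For a type $t=(a,B)$ and a $d$-element set $S\subseteq\Gamma$, define a
module $Y(t,S)$ as follows. Its graph is the complete $d$-ary tree of
height $g$. The $d^g$ leaves are the inputs, the root is the only output,
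and the predecessors of a non-leaf vertex are its $d$ neighbors farther
from the root. Give the root the target $a$ and its predecessors the
targets in $B$. For a vertex of depth $1,\ldots,g-2$ with target $b$,
give its predecessors $d$ distinct targets outside $S\cup\{b\}$. This is
possible because $|\Gamma|-d-1=d^2-d\ge d$. The vertices of depth $g-1$
now have targets outside $S$. Give the predecessors of each of them the
$d$ targets in $S$.

The root has type $t$, and (M1) holds because $g$ is even. By
Lemma~\ref{lem:lock}, the root is locked whenever the predecessors of
each vertex of depth $g-1$ receive the set of colors $S$. For
$a\in S_0$, we write $Y(a,S)$ for $Y(t,S)$, where $t$ is an arbitrary
fixed type with target $a$.

\begin{claim}\label{clm:copy}
For every positive integer $M$, there is a module whose inputs form a
port and whose outputs are partitioned into $M$ kits.
\end{claim}

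\begin{proof}
We first construct a module with one port of inputs and two ports of
outputs. Take a port $I$ with no edges and, for each $a\in S_0$, take
$2N$ disjoint copies of $Y(a,S_0)$. Altogether these trees have
$2dN\cdot d^{g-1}=2Nd^g$ leaves with each target in $S_0$. Delete all the
leaves, and then process them one at a time. If a deleted leaf had target
$b$ and neighbor $y$, join $y$ to a vertex $x\in I$ with target $b$ such
that, in the current graph, $x$ has degree less than $D$ and distance
greater than $g$ from $y$.

Such a vertex always exists. At most $2Nd^g/D=N/2$ vertices of $I$ with
target $b$ have degree at least $D$. Moreover, the maximum degree never
exceeds $D$, so the number of vertices within distance $g$ of $y$ is at
most
\[
1+D+\cdots+D^g<D^{g+1}=N/2.
\]
The result is a network with inputs $I$. Take the roots of the trees as
its outputs. Condition (M1) holds because $g$ is even, and (M2) holds
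because no added edge creates a cycle of length at most $g$. A path
between distinct roots passes through $I$, which is at distance $g$ from
each root. This gives (M3).

Gluing a copy of this module onto a port of outputs increases the number
of outputs with each target in $S_0$ by $N$. By Lemma~\ref{lem:glue},
repeating this gives modules with one port of inputs and arbitrarily many
outputs with each target in $S_0$. Onto a sufficiently large one, glue
$M$ copies of $Y(t,S_0)$ for every type $t$, and keep only their roots as
outputs.
\end{proof}

\subsection{Locking an output port}

\begin{proof}[Proof of Lemma~\ref{lem:splitter}]
Apply Theorem~\ref{thm:EH} with
\[
u=|\Omega|\cdot dN\cdot d^g,\qquad k=|\Omega|,
\]
to obtain a hypergraph $\mathcal H$. Let $F$ be a module given by
Claim~\ref{clm:copy} with $M=|V(\mathcal H)|$, and regard its kits as the
vertices of $\mathcal H$.

For every hyperedge $E$, every $\pi\in\Omega$, and every $a\in S_0$, take
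$N$ new copies of $Y(a,S_\pi)$. For fixed $E$ and $\pi$, the roots of
these $dN$ trees form a port $O(E,\pi)$. The trees belonging to $E$ have
$u$ leaves in total. Assign these leaves bijectively to the $u$ kits in
$E$. If a leaf of a tree belonging to $(E,\pi)$ has target $b\in S_\pi$,
identify it with the vertex of type $t_\pi(b)$ in its assigned kit. This
vertex also has target $b$. Place the non-leaf vertices of the trees
after the vertices of $F$. We obtain a network $F^*$ with the same inputs
as $F$. Its outputs are the vertices of the ports $O(E,\pi)$, and the
number of these ports is $C=|E(\mathcal H)|\,|\Omega|\ge2$.

We check that $F^*$ is a module. Condition (M1) holds because $g$ is
even. A path between two distinct new roots passes through a vertex of a
kit, and such vertices have distance at least $g$ from each new root.
This gives (M3). A cycle that uses an edge of $F$ either lies in $F$ or
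contains a path in $F$ between distinct outputs of $F$. In both cases its
length is greater than $g$.

Now consider a cycle with no edge in $F$. The leaves of each new tree are
identified with distinct vertices, so the cycle passes through kit
vertices $x_1,\ldots,x_s$, in this cyclic order, with $s\ge2$. Let $K_i$
be the kit containing $x_i$. The segment from $x_i$ to $x_{i+1}$ has
length at least two and lies in one new tree, which belongs to some
hyperedge $E_i$. Each kit of a hyperedge is assigned to exactly one leaf
belonging to that hyperedge. Hence $K_i\ne K_{i+1}$. For the same reason,
the two edges of the cycle at $x_{i+1}$ belong to different hyperedges,
so $E_i\ne E_{i+1}$. It follows that
\[
K_1,E_1,K_2,E_2,\ldots,K_s,E_s,K_1
\]
is a closed walk in the incidence graph of $\mathcal H$ that never
reverses its previous step. Such a walk contains a cycle, so $2s>g$. Our
cycle has length at least $2s$, and (M2) follows.

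Finally, let $\varphi$ be a coloring of $F^*$. Color each vertex of
$\mathcal H$ by the profile that $\varphi$ induces on that kit. Some
hyperedge $E$ is monochromatic, say with profile $\pi$. Let $y$ be a
vertex of depth $g-1$ in a tree belonging to $(E,\pi)$. Its predecessors
lie in kits of $E$ and have the types $t_\pi(b)$ with $b\in S_\pi$.
By~\eqref{eq:profile},
\[
\varphi(P(y))=\{\pi(t_\pi(b)):b\in S_\pi\}=S_\pi=\alpha(P(y)).
\]
Lemma~\ref{lem:lock} shows that every such $y$ is locked, and then that
the roots of these trees are locked. Thus $\varphi$ locks $O(E,\pi)$.
\end{proof}

\subsection{The recursive tree and the request}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F^*$ and $C$ be given by Lemma~\ref{lem:splitter}, and put
$w=|V(F^*)|$. Fix $m\ge1$. Start with one copy of $F^*$, and say that its
input port has level $0$ and its output ports have level $1$. For
$i=1,\ldots,m-1$, glue a new copy of $F^*$ onto each port of level $i$,
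and give its output ports level $i+1$. Let $G$ be the resulting graph.
Give its inputs arbitrary lists of size $d+1$, and give the other
vertices the lists in~\eqref{eq:list}.

By Lemma~\ref{lem:glue}, the graph $G$ is bipartite and $d$-degenerate
and has girth greater than $g$. Each vertex lies in at most two copies of
$F^*$, and the vertex sets of the copies are the bags of a tree
decomposition. Hence the maximum degree and treewidth are at most
$\Delta=2w$.

There are $C^m$ ports of level $m$, and they are pairwise disjoint. Form
$R$ by choosing one vertex $v$ from each of them, and let $r(v)$ be any
color in $L(v)\setminus\{\alpha(v)\}$.

Let $\varphi$ be an $L$-coloring of $G$. It restricts to a coloring of
each copy of $F^*$. If the input port of a copy is locked, then all its
output ports are locked, by Lemma~\ref{lem:lock}. In any case, at most
$C-1$ of its output ports fail to be locked, by Lemma~\ref{lem:splitter}.
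By induction, at most $(C-1)^i$ ports of level $i$ fail to be locked. The
request is not satisfied at any vertex of a locked port, so
\[
|\{v\in R:\varphi(v)=r(v)\}|\le(C-1)^m=\Bigl(1-\frac1C\Bigr)^m|R|.
\]
The order $n$ of $G$ satisfies $C^m\le n\le wC^m\le(wC)^m$. Consequently,
the last expression is at most $n^{-c}|R|$, where
\[
c=\frac{\log\bigl(C/(C-1)\bigr)}{\log(wC)}>0.
\]
The constants $\Delta$ and $c$ do not depend on $m$, and $n$ tends to
infinity with $m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:planar}}\label{sec:planar}

We construct a network with $d=2$ and $\Gamma=\{1,2,3,4\}$. A \emph{pair}
is a set of two vertices with distinct targets. Let $Q$ be a pair with
$\alpha(Q)=\{a,b\}$, and write $\Gamma\setminus\{a,b\}=\{e,f\}$. To
\emph{expand} $Q$, add two vertices $z_e,z_f$ whose predecessors are the
vertices of $Q$, and then two vertices $y_a,y_b$ whose predecessors are
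$z_e$ and $z_f$. The target of each new vertex is its subscript.
By~\eqref{eq:list},
\[
L(z_e)=\{a,b,e\},\quad L(z_f)=\{a,b,f\},\quad
L(y_a)=\{e,f,a\},\quad L(y_b)=\{e,f,b\}.
\]
The \emph{children} of $Q$ are the five pairs
\[
\{z_e,z_f\},\quad\{y_a,z_e\},\quad\{y_a,z_f\},\quad
\{y_b,z_e\},\quad\{y_b,z_f\}.
\]

Start with one pair of inputs, with targets $1$ and $2$ and with lists
$\{1,2,3\}$. This pair has level $0$. For $i=0,\ldots,2m-1$, expand every
pair of level $i$ and give its children level $i+1$. For each of the
$25^m$ pairs $Q$ of level $2m$, add a vertex $v_Q$ with $P(v_Q)=Q$ and
with a target outside $\alpha(Q)$. Let $r(v_Q)$ be either color of
$\alpha(Q)$. This defines a $2$-degenerate graph $G$, its lists, and a
request.

Let $G'$ be obtained from $G$ by joining the two vertices of every pair
of level $0,\ldots,2m$, if they are not already adjacent. In $G'$,
expanding $Q$ attaches a copy of $K_4$ along the edge $Q$, and then two
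triangles along the edge $z_ez_f$. Adding $v_Q$ attaches a triangle along
the edge $Q$. Identifying two graphs along an edge preserves planarity
and the property of having treewidth at most three. Hence $G'$ and its
subgraph $G$ have both properties.

Let $\varphi$ be an $L$-coloring of $G$. Call a pair $Q$ \emph{tight} if
$\varphi(Q)=\alpha(Q)$, and \emph{touched} if
$\varphi(Q)\cap\alpha(Q)\ne\varnothing$.

\begin{claim}\label{clm:pairs}
Let $Q$ be a pair of level less than $2m$.
\begin{enumerate}
\item If $Q$ is tight, then all its children are tight.
\item Some child of $Q$ is touched.
\item If $Q$ is touched, then some child of $Q$ is tight.
\end{enumerate}
\end{claim}

\begin{proof}
If $Q$ is tight, then all four new vertices are locked by
Lemma~\ref{lem:lock}. This proves the first assertion.

For the second, recall that $\varphi(y_a)\in\{a,e,f\}$. If
$\varphi(y_a)\in\{a,e\}$, then $\{y_a,z_e\}$ is touched. If
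$\varphi(y_a)=f$, then $\{y_a,z_f\}$ is touched.

For the third, we may assume by symmetry that $b\in\varphi(Q)$. Then
\[
\varphi(z_e)\in\{a,e\},\qquad\varphi(z_f)\in\{a,f\}.
\]
If neither vertex has color $a$, then $\{z_e,z_f\}$ is tight. Otherwise
$\varphi(y_a)\ne a$, and by the symmetry between $e$ and $f$ we may
assume that $\varphi(y_a)=e$. Since $y_a$ and $z_e$ are adjacent, we have
$\varphi(z_e)=a$. Thus $\{y_a,z_e\}$ is tight.
\end{proof}

By Claim~\ref{clm:pairs}, every pair of level at most $2m-2$ has a tight
pair among its $25$ grandchildren, and all grandchildren of a tight pair
are tight. Hence at most $24^m$ pairs of level $2m$ are not tight. If $Q$
is a tight pair of level $2m$, then a neighbor of $v_Q$ has color
$r(v_Q)$, so the request is not satisfied at $v_Q$. Therefore $\varphi$
satisfies $r$ at no more than $24^m$ vertices.
\qed

\appendix
\section{A single request when \texorpdfstring{$d+1$}{d+1} is a prime power}\label{app:single}

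Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP} treat the case of a prime by
computing coefficients of the graph polynomial modulo $d+1$ and applying
the polynomial method of Alon and Tarsi~\cite{AT}. We use the same
method, eliminating one vertex at a time. The only arithmetic needed is
that, when $d+1$ is a power of a prime $p$, we have
$(t-1)^{d+1}=t^{d+1}-1$ in $\mathbb F_p[t]$, and hence
\begin{equation}\label{eq:congruence}
(t-1)^d\equiv1+t+\cdots+t^d\pmod p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We may assume that the colors are integers. Take an ordering of $G$ in
which each vertex has at most $d$ earlier neighbors. Put $d$ new pairwise
nonadjacent vertices at its beginning, with arbitrary lists of size
$d+1$. Add edges to the new vertices so that every original vertex has
exactly $d$ earlier neighbors. Let $v_1,\ldots,v_n$ be the resulting
ordering.

Call a polynomial over $\mathbb Q$ \emph{admissible} if its total degree
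is at most $d$ and its homogeneous part of degree $d$ has integer
coefficients whose sum is not divisible by $p$. We show by induction on
$i\ge d$ that, for every admissible $f\in\mathbb Q[x_1,\ldots,x_i]$, the
subgraph induced by $v_1,\ldots,v_i$ has an $L$-coloring $\varphi$ with
\[
f(\varphi(v_1),\ldots,\varphi(v_i))\ne0.
\]
For $i=d$ there are no edges. The polynomial $f$ is nonzero and has
degree at most $d$ in each variable, so it does not vanish identically on
a product of sets of size $d+1$.

Let $i>d$, write $x=(x_1,\ldots,x_{i-1})$, and let $J$ be the set of
indices of the $d$ earlier neighbors of $v_i$. Put
\[
h(x,t)=f(x,t)\prod_{j\in J}(t-x_j)=\sum_{\ell=0}^{2d}h_\ell(x)t^\ell,
\]
so that $\deg h_\ell\le2d-\ell$. Define
\begin{equation}\label{eq:eliminate}
\widetilde f(x)=\sum_{b\in L(v_i)}
\frac{h(x,b)}{\prod_{b'\in L(v_i)\setminus\{b\}}(b-b')}.
\end{equation}
By Lagrange interpolation, the linear operation in~\eqref{eq:eliminate}
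sends $t^\ell$ to $0$ for $\ell<d$ and sends $t^d$ to $1$. Thus
$\widetilde f$ is the sum of $h_d$ and a polynomial of degree less than
$d$. Let $f_0$ be the homogeneous part of $f$ of degree $d$. The
homogeneous part of $\widetilde f$ of degree $d$ is then the coefficient
of $t^d$ in $f_0(x,t)\prod_{j\in J}(t-x_j)$. It has integer coefficients,
and their sum is the coefficient of $t^d$ in
\[
f_0(1,\ldots,1,t)\,(t-1)^d.
\]
Since $f_0(1,\ldots,1,t)$ has degree at most $d$, it follows
from~\eqref{eq:congruence} that this sum is congruent to
$f_0(1,\ldots,1)$ modulo $p$. Hence $\widetilde f$ is admissible.

By induction, $\widetilde f$ is nonzero at some $L$-coloring $\varphi$ of
$v_1,\ldots,v_{i-1}$. By~\eqref{eq:eliminate}, there is $b\in L(v_i)$
with $h(\varphi(v_1),\ldots,\varphi(v_{i-1}),b)\ne0$. Setting
$\varphi(v_i)=b$ gives a proper coloring at which $f$ is nonzero. This
completes the induction.

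Finally, let $v=v_j$. Apply the assertion with $i=n$ to the admissible
polynomial
\[
f=\prod_{b\in L(v)\setminus\{a\}}(x_j-b).
\]
The resulting coloring gives $v$ the color $a$, and its restriction to
$G$ is the required $L$-coloring.
\end{proof}

\end{document}
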